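\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\RR}{\mathfrak R}
\newcommand{\tree}{\mathcal T}
\newcommand{\capd}{\mathtt{cap}^{(d)}}
\newcommand{\capc}{\mathtt{cap}^{(c)}}
\newcommand{\ball}{\mathtt{Ball}}
\newcommand{\br}{\mathbf r}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\wcv}{\xrightarrow{\rm(law)}}

\title{A short proof of the scaling limit for the capacity of the range of a
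critical branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_n$ be the range of a random walk on $\Z^d$ indexed by a critical
Galton--Watson tree with $n$ vertices. For $d\in\{3,4,5\}$, Bai and Hu proved
that $n^{-(d-2)/4}\capd(R_n)$ converges in law to a multiple of the Newtonian
capacity of the support of the integrated super-Brownian excursion (ISE). We
give a short proof which uses no intersection estimate. It compares the
variational formulas for the two capacities, and shows that in the continuous
one it suffices to consider measures with a bounded density with respect to ISE.
\end{abstract}

\section{Introduction}

Fix an offspring distribution $(p_i)_{i\ge0}$ and a centered probability
distribution $\theta$ on $\Z^d$. Let $\tree^{(n)}$ be a Galton--Watson tree with
offspring distribution $(p_i)$, conditioned to have $n$ vertices; only those
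$n\ge2$ for which this is possible are considered. Given the tree, its edges
carry independent displacements of law $\theta$, and $V(u)$ is the sum of the
displacements between the root and the vertex $u$. The range of this branching
random walk (BRW) is
\[
R_n:=\{V(u):u\in\tree^{(n)}\}.
\]
For $d\ge3$, the capacity of a finite set $A\subset\Z^d$ is defined from the
simple random walk $(S_k)$ by
\[
\capd(A):=\sum_{x\in A}{\rm P}_x(S_k\notin A\text{ for all }k\ge1).
\]

The cardinality of $R_n$ was studied by Le Gall and Lin \cite{LL1,LL2}. Its
capacity has order $n$ for $d\ge7$ and order $n/\log n$ for $d=6$, by Bai and
Wan \cite{BW}. For $d\in\{3,4,5\}$, Bai and Hu first found the exponent
$(d-2)/4$ in \cite{BH1}, and then the scaling limit in \cite{BH2}. The purpose of
this note is to simplify the proof of the latter result.

Throughout, $d\in\{3,4,5\}$ and $X$ has law $\theta$. As in \cite{BH2}, we assume
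that
\begin{equation}\label{hyp-theta}
\theta\text{ is symmetric, its support generates }\Z^d,\text{ and }
\EE|X|^q<\infty\text{ for some }q>4,
\end{equation}
\begin{equation}\label{hyp-GW}
\sum_{i\ge0}ip_i=1,\qquad \sigma_p^2:=\sum_{i\ge0}i^2p_i-1\in(0,\infty).
\end{equation}
We write $\Sigma_\theta$ for the positive definite square root of the covariance
matrix of $X$.

The limit is described by the Brownian snake. Let $\be$ be a normalised Brownian
excursion and, given $\be$, let $(\br(t))_{0\le t\le1}$ be the continuous
centered Gaussian process in $\R^d$ with covariance $(\min_{[s,t]}\be)\,I_d$,
$s\le t$. Put
\[
\bz(t):=(2/\sigma_p)^{1/2}\,\Sigma_\theta\,\br(t),\qquad \RR:=\bz([0,1]).
\]
The occupation measure of $\bz$ is the (rescaled) ISE, and $\RR$ is its support.
Let $w_0,\dots,w_{2n-2}$ be the contour walk of $\tree^{(n)}$, and define $\br_n$
on $[0,1]$ by linear interpolation of the values
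$\br_n(\frac k{2n-2}):=n^{-1/4}V(w_k)$. The invariance principle of Janson and
Marckert \cite{JM} and Marzouk \cite{Marzouk}, which is also the starting point
of \cite{BH2}, states that
\begin{equation}\label{JM}
\br_n\wcv\bz\qquad\text{for the uniform norm on }[0,1].
\end{equation}

\begin{theorem}[Bai and Hu \cite{BH2}]\label{t:main}
Let $d\in\{3,4,5\}$. Under \eqref{hyp-theta} and \eqref{hyp-GW},
\[
n^{-\frac{d-2}4}\capd(R_n)\wcv\frac1d\,\capc(\RR),\qquad n\to\infty,
\]
where $\capc$ is the Newtonian capacity, recalled in \eqref{var-c}.
\end{theorem}

\begin{remark}
(i) The proof also shows that $\capc(\RR)>0$ almost surely.

(ii) Assumption \eqref{hyp-theta} is used only through \eqref{JM} and
\eqref{concentration}. The theorem therefore holds, without symmetry, for every
centered $\theta$ with finite variance whose support generates $\Z^d$ and for
which \eqref{JM} is valid. By \cite{JM,Marzouk}, the condition for \eqref{JM} is
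$\PP(|X|\ge s)=o(s^{-4})$.
\end{remark}

Here is the idea of the proof. Each of the two capacities is the reciprocal of a
minimal energy. The upper bound on $\capd(R_n)$ is then just the lower
semicontinuity of energy. For the lower bound, we spread a unit mass over the
vertices, in contour order, according to a bounded density $f$ on $[0,1]$. A
moment estimate shows that the energy of this measure converges. It remains to
see that such test measures lose nothing in the limit, and this is a statement
about the Brownian snake alone. Let
\[
g(x):=\frac{\Gamma(d/2-1)}{2\pi^{d/2}}\,|x|^{2-d},\qquad g(0):=\infty,
\]
be the Green function of Brownian motion.

\begin{theorem}\label{t:density}
Let $d\in\{3,4,5\}$. Almost surely,
\[
\frac1{\capc(\RR)}=\inf_f\int_0^1\!\!\int_0^1
g(\bz(s)-\bz(t))\,f(s)f(t)\,ds\,dt,
\]
where $f$ ranges over the bounded probability densities on $[0,1]$.
\end{theorem}

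To prove this, we show that near each nonzero point of $\RR$, at arbitrarily
small scales $r$, there is a piece of ISE whose normalised energy is
$O(r^{2-d})$. A covering argument then transfers any measure on $\RR$ to such
pieces, at almost no cost in energy.

The lower bound in \cite{BH2} rests instead on a uniform estimate for the
probability that a simple random walk started near $R_n$ hits it
\cite[Theorem 1.3]{BH2}. Its proof involves two infinite trees, an iteration
along optional lines, and a transfer to the conditioned tree; it is then combined
with a strong coupling of random walk and Brownian motion. That estimate is
neither used nor reproved here. Intersection estimates also underlie the
analogous limit theorems of Chang \cite{Chang} and of Bai, Delmas and Hu
\cite{BDH}.

Several of our ingredients have precedents. Bounding a capacity from below, up to
a constant, by the energy of an occupation measure is classical; see
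\cite{PPS,Delmas}, and \cite{BH1} for the BRW. Identities like Theorem
\ref{t:density} belong to Kac's approach to potential theory \cite{Stroock}. The
use of many independent scales to exclude exceptional points comes from Lawler
\cite{Lawler} and is also central in \cite{BH2}. We apply it in the continuum,
where the spine decomposition makes the scales exactly independent. Duquesne
\cite{Duquesne} used the same decomposition to study the lower density of the
occupation measure.

\medskip
The paper has three further sections.
\begin{itemize}
\item Section \ref{s:pre} recalls the variational formulas and proves a moment
estimate for the BRW.
\item Section \ref{s:main} deduces Theorem \ref{t:main} from Theorem
\ref{t:density}.
\item Section \ref{s:density} proves Theorem \ref{t:density}.
\end{itemize}
The letter $C$ stands for a finite constant which may change from line to line,
$\ball(x,r)$ is a closed Euclidean ball, and $|A|$ is the Lebesgue measure of
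$A\subset\R$.

\section{Preliminaries}\label{s:pre}

\subsection{Discrete and Newtonian capacities}

For probability measures $\mu,\nu$ on $\R^d$, put
$\En(\mu,\nu):=\iint g(x-y)\mu(dx)\nu(dy)$ and $\En(\nu):=\En(\nu,\nu)$. Let
$G(x):=\sum_{k\ge0}{\rm P}_0(S_k=x)$. For nonempty sets $A\subset\Z^d$ finite and
$F\subset\R^d$ compact, we have the classical formulas
\begin{align}
\frac1{\capd(A)}&=\min_\nu\sum_{x,y\in A}G(x-y)\nu(x)\nu(y),\label{var-d}\\
\frac1{\capc(F)}&=\inf_\nu\En(\nu),\label{var-c}
\end{align}
where $\nu$ ranges over the probability measures on $A$ and on $F$ respectively;
see \cite{JO} and \cite[Chapter 8]{MP}. With this normalisation, $\capc(F)$ is
the total mass of the equilibrium measure of $F$ for the kernel $g$, as in
\cite{BH2}.

Recall that $G(x)\sim d\,g(x)$ as $|x|\to\infty$ \cite[Theorem 4.3.1]{LawlerLimic}.
In particular $G(x)$ is bounded above and below by positive multiples of
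$(1+|x|)^{2-d}$. Define
\[
g_n(x):=\frac1d\,n^{\frac{d-2}4}G(n^{1/4}x),\qquad x\in n^{-1/4}\Z^d.
\]
For $x_n\in n^{-1/4}\Z^d$ and $x\in\R^d$, it follows that
\begin{equation}\label{gn}
x_n\to x\quad\Longrightarrow\quad g_n(x_n)\to g(x)\ \text{ in }(0,\infty].
\end{equation}
This includes $x=0$, because $g_n(x_n)\ge C^{-1}(n^{-1/4}+|x_n|)^{2-d}$.

\subsection{A moment estimate for the branching random walk}

We need two known bounds. First, if $(X_k)$ is a random walk with step
distribution $\theta$, the local limit theorem \cite[\S7]{Spitzer} gives
\begin{equation}\label{concentration}
\sup_x\PP(X_k=x)\le Ck^{-d/2},\qquad k\ge1.
\end{equation}
The second bound concerns only the tree.

\begin{fact}[Devroye and Janson {\cite[Theorem 1.1]{DJ}}]\label{f:DJ}
Under \eqref{hyp-GW}, the expected number of pairs of vertices of $\tree^{(n)}$
at graph distance $k$ is at most $Cnk$, for all $n$ and all $k\ge1$.
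\end{fact}

By Skorokhod's theorem, we may realise all the BRWs and $\bz$ on one probability
space so that \eqref{JM} holds almost surely. We do so from now on.

For $0\le k<2n-2$, let $v_k$ be whichever of $w_k,w_{k+1}$ is farther from the
root, and set
\[
\bz_n(t):=n^{-1/4}V(v_k)\qquad\text{for }k\le(2n-2)t<k+1.
\]
Since $\bz_n(t)=\br_n(t')$ for some $t'$ with $|t-t'|\le1/(2n-2)$, we have
$\bz_n\to\bz$ uniformly on $[0,1)$, almost surely. The contour crosses each edge
twice, so each vertex other than the root occurs exactly twice among the $v_k$.
Put
\[
K_n(s,t):=g_n(\bz_n(s)-\bz_n(t)),\qquad K(s,t):=g(\bz(s)-\bz(t)).
\]

\begin{lemma}\label{l:L1}
We have $\EE\iint K\,ds\,dt<\infty$, and $\Delta_n:=\iint|K_n-K|\,ds\,dt$
satisfies $\EE\Delta_n\to0$.
\end{lemma}

\begin{proof}
Let $\beta:=d-\frac32$ and $\gamma:=\beta/(d-2)>1$. Note that $\beta<d$, and that
$\beta<4$ because $d\le5$. Condition on the tree, and let $u,v$ be vertices at
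distance $k\ge1$. Then $V(u)-V(v)$ is the difference of two independent
$\theta$-walks, one of which has made at least $k/2$ steps. By
\eqref{concentration}, it takes each value with probability at most $Ck^{-d/2}$.
Distinguishing whether its norm exceeds $\sqrt k$ or not, we get
\[
\EE\big[G(V(u)-V(v))^\gamma\,\big|\,\tree^{(n)}\big]
\le Ck^{-\beta/2}+Ck^{-d/2}\sum_{|x|\le\sqrt k}(1+|x|)^{-\beta}
\le Ck^{-\beta/2}.
\]
There are $n$ pairs with $u=v$, and at most $n^2$ pairs with $k>\sqrt n$. Fact
\ref{f:DJ} handles the remaining pairs, so that
\[
\EE\sum_{u,v}G(V(u)-V(v))^\gamma
\le C\Big(n+n^{2-\beta/4}+\sum_{1\le k\le\sqrt n}nk^{1-\beta/2}\Big)
\le Cn^{2-\beta/4}.
\]
Consequently,
\[
\EE\iint K_n^\gamma\,ds\,dt
\le\frac{n^{\beta/4}}{(n-1)^2}\,\EE\sum_{u,v}G(V(u)-V(v))^\gamma\le C.
\]
Thus $(K_n)$ is uniformly integrable with respect to $\PP\otimes ds\otimes dt$.
By \eqref{gn}, it converges almost everywhere to $K$. Hence $K$ is integrable and
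$K_n\to K$ in $L^1$.
\end{proof}

\section{Proof of Theorem \ref{t:main} assuming Theorem \ref{t:density}}
\label{s:main}

Define
\[
\kappa_n:=\frac{n^{(d-2)/4}}{d\,\capd(R_n)},\qquad\kappa:=\frac1{\capc(\RR)}.
\]
By \eqref{var-d}, $\kappa_n$ is the minimum of $\iint g_n(x-y)\nu(dx)\nu(dy)$
over the probability measures $\nu$ on $n^{-1/4}R_n$. Almost surely, $\kappa>0$
because $\RR$ is bounded, and $\kappa\le\iint K\,ds\,dt<\infty$ by \eqref{var-c}
and Lemma \ref{l:L1}. It is therefore enough to prove that $\kappa_n\to\kappa$ in
probability.

\subsection{Upper bound on the capacity}

We claim that
\begin{equation}\label{upper}
\liminf_{n\to\infty}\kappa_n\ge\kappa\qquad\text{almost surely}.
\end{equation}
Fix a realisation for which $\br_n\to\bz$ uniformly, and let $\nu_n$ attain the
minimum $\kappa_n$. These measures are carried by the sets $\br_n([0,1])$. We can
thus find a subsequence along which $\kappa_n$ tends to its lower limit and
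$\nu_n$ converges weakly to a probability measure $\nu$ on $\RR$.

For $L<\infty$, the function $g\wedge L$ is bounded and continuous. By
\eqref{gn}, the difference $g_n\wedge L-g\wedge L$ tends to $0$ uniformly over
the points of $n^{-1/4}\Z^d$ in any fixed ball. Hence
\[
\liminf_{n\to\infty}\kappa_n\ge\iint\big(g(x-y)\wedge L\big)\,\nu(dx)\nu(dy).
\]
As $L\to\infty$, the right side increases to $\En(\nu)\ge\kappa$, which proves
\eqref{upper}.

\subsection{Lower bound on the capacity}

If $f$ is a bounded probability density on $[0,1]$, the image of $f(t)\,dt$ under
$\bz_n$ is a probability measure on $n^{-1/4}R_n$. So, simultaneously for all
such $f$,
\[
\kappa_n\le\iint K_n(s,t)f(s)f(t)\,ds\,dt
\le\iint K(s,t)f(s)f(t)\,ds\,dt+\|f\|_\infty^2\,\Delta_n.
\]
By Lemma \ref{l:L1}, every subsequence has a further subsequence along which
$\Delta_n\to0$ almost surely. Let $n\to\infty$ along it, and then take the
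infimum over $f$. Theorem \ref{t:density} gives $\limsup\kappa_n\le\kappa$ almost
surely along this subsequence. Together with \eqref{upper}, this shows that
$\kappa_n\to\kappa$ in probability, and Theorem \ref{t:main} follows.
\hfill$\Box$

\section{Energy of weighted occupation measures}\label{s:density}

Let $z:[0,\ell]\to\R^d$ be continuous. For an interval $I\subset[0,\ell]$ of
positive length, let $\mu_I$ be the image under $z$ of the uniform probability
measure on $I$. We say that $z$ is \emph{$M$-thick at $x$} if, for arbitrarily
small $r>0$, there is such an interval with
\begin{equation}\label{thick}
z(I)\subset\ball(x,r)\qquad\text{and}\qquad\En(\mu_I)\le Mr^{2-d}.
\end{equation}
We call $z$ \emph{thick} if, for some $M<\infty$, it is $M$-thick at every
nonzero point of its range. Thickness is preserved by linear changes of time. It
is also preserved by invertible linear maps of $\R^d$, since these distort
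distances by bounded factors.

\begin{proposition}\label{p:thick}
Almost surely, $\bz$ is thick.
\end{proposition}

\subsection{The spine decomposition}

The excursion measure of the Brownian snake is
\begin{equation}\label{Ito}
\N:=\int_0^\infty\frac{d\ell}{2\sqrt{2\pi\ell^3}}\;
\mathrm{Law}\Big(\big(\ell^{1/2}\be(t/\ell),\,\ell^{1/4}\br(t/\ell)
\big)_{0\le t\le\ell}\Big).
\end{equation}
We write $\omega=(\zeta_t,W_t)_{0\le t\le\ell}$ for a generic excursion. For
$\N$-almost every $\omega$, the path $W$ is H\"older continuous of every order
less than $1/4$. (This is Kolmogorov's criterion applied conditionally on
$\zeta$; see \cite[Chapter IV]{LeGall}.)

Fix $s\in(0,\ell)$. The ancestral path of $s$, read backwards and started from
the origin, is
\[
B^s(a):=W_{s(a)}-W_s,\quad0\le a\le\zeta_s,\qquad\text{where }
s(a):=\inf\{t\ge s:\zeta_t=\zeta_s-a\}.
\]
Let $[\alpha_i,\alpha_i']$ be the excursion intervals above $0$ of
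$t\mapsto\zeta_t-\min_{[s,t]}\zeta$ on $[s,\ell]$. They code the subtrees grafted
on one side of this path. Put
\[
a_i:=\zeta_s-\zeta_{\alpha_i},\qquad
\omega_i:=\big(\zeta_{\alpha_i+t}-\zeta_{\alpha_i},\,
W_{\alpha_i+t}-W_{\alpha_i}\big)_{0\le t\le\alpha_i'-\alpha_i},\qquad
\Pi^s:=\sum_i\delta_{(a_i,\omega_i)}.
\]
Then $W_{\alpha_i}=W_s+B^s(a_i)$ and $B^s(\zeta_s)=-W_s$.

\begin{fact}[Spine decomposition]\label{f:spine}
Let $B$ be a standard Brownian motion in $\R^d$ started at $0$, and let $\Pi$ be
an independent Poisson point measure with intensity $2\,da\,\N(d\omega)$,
$a\ge0$. For every measurable $\Phi\ge0$,
\[
\N\Big[\int_0^\ell\Phi(\zeta_s,B^s,\Pi^s)\,ds\Big]
=\int_0^\infty\EE\big[\Phi(h,B|_{[0,h]},\Pi|_{\{a\le h\}})\big]\,dh.
\]
\end{fact}

This is Bismut's decomposition for the snake, with the spine reversed in time.
See \cite[Proposition IV.2 and Chapter V]{LeGall}, the proof of
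\cite[Theorem 2.2]{LW}, or \cite[Section 2.2]{Duquesne}.

\subsection{Independent scales: proof of Proposition \ref{p:thick}}

By \eqref{Ito} and the invariance of thickness, it suffices to prove that $W$ is
thick $\N$-almost everywhere. In this subsection, $\mu_I$ refers to the path $W$.

\medskip\noindent
\emph{Step 1: good scales along the spine.} For $M>0$ and integers $k\ge0$, let
\[
\Lambda_k:=\Big\{\omega:\ \max_t|W_t|\le2^{-k},\quad
\En(\mu_{[0,\ell]})\le M2^{k(d-2)}\Big\},\qquad m:=\N(\Lambda_0).
\]
The change of variable $\ell\mapsto16^k\ell$ in \eqref{Ito} gives
$\N(\Lambda_k)=4^km$. By Lemma \ref{l:L1} and the invertibility of
$\Sigma_\theta$, the energy $\En(\mu_{[0,\ell]})$ is finite $\N$-almost
everywhere. Hence, as $M\to\infty$,
\[
m\ \uparrow\ \N\big(\max|W|\le1\big)
=\int_0^\infty\PP\big(\ell^{1/4}\max|\br|\le1\big)
\frac{d\ell}{2\sqrt{2\pi\ell^3}}=\infty,
\]
the integral being divergent at $0$.

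Let $\tau_k$ be the first time at which $|B|=2^{-k}$. Call $k$ \emph{good} for
$(B,\Pi)$ if $\Pi$ has an atom in $(\tau_{k+1},\tau_k)\times\Lambda_k$. By the
strong Markov property of $|B|$ and scaling, the variables
$\xi_k:=4^k(\tau_k-\tau_{k+1})$ are i.i.d.\ and positive. Since $m\to\infty$, we
can fix $M$ so large that $\EE e^{-2m\xi_0}\le2^{-6}$. Conditioning on $B$, we
obtain for all integers $1\le j<J$
\begin{equation}\label{nogood}
\PP\big(\text{no }k\in[j,J)\text{ is good}\big)
=\EE\exp\Big(-2m\sum_{k=j}^{J-1}\xi_k\Big)\le2^{-6(J-j)}.
\end{equation}

\medskip\noindent
\emph{Step 2: few times have no good scale.} Let $A_{j,J}$ be the set of
$s\in(0,\ell)$ such that $\zeta_s\le j$, $|W_s|>2^{-j}$, and no $k\in[j,J)$ is
good for $(B^s,\Pi^s)$. The second condition says that
$|B^s(\zeta_s)|>2^{-j}$, so $B^s$ does reach all the spheres involved in the
third. Fact \ref{f:spine} and \eqref{nogood} give
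\[
\N\big[\,|A_{j,J}|\,\big]\le j\,2^{-6(J-j)}.
\]
Thus $\sum_{J>j}2^{5J}|A_{j,J}|$ has a finite integral under $\N$. It follows
that, $\N$-almost everywhere,
\begin{equation}\label{few}
\text{for every }j,\qquad|A_{j,J}|<2^{-5J}\quad\text{for all large }J.
\end{equation}

\medskip\noindent
\emph{Step 3: every nonzero point is thick.} Fix an excursion satisfying
\eqref{few}, for which $W$ is H\"older continuous of some order greater than
$1/5$. Let $t$ be any time with $W_t\ne0$, so that $0<t<\ell$. Take any $j$ so
large that $\max\zeta\le j$ and $|W_t|>2^{-j}$. For $J$ large enough, the
interval $[t,t+2^{-5J}]$ lies in $(0,\ell)$, and all its points $s$ satisfy
\[
|W_s|>2^{-j},\qquad|W_s-W_t|\le2^{-J}.
\]
By \eqref{few}, we may take $J$ so that one of these points $s$ is not in
$A_{j,J}$. Then some $k\in[j,J)$ is good for $(B^s,\Pi^s)$. This provides an
index $i$ with $|B^s(a_i)|\le2^{-k}$ and $\omega_i\in\Lambda_k$. The interval
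$I:=[\alpha_i,\alpha_i']$ satisfies $\En(\mu_I)\le M2^{k(d-2)}$ and, for all
$u\in I$,
\[
|W_u-W_t|\le|W_u-W_{\alpha_i}|+|B^s(a_i)|+|W_s-W_t|\le3\cdot2^{-k}.
\]
This is \eqref{thick} with $x=W_t$, $r=3\cdot2^{-k}$ and constant $3^{d-2}M$.
Since $k\ge j$ and $j$ is arbitrarily large, $W$ is thick. \hfill$\Box$

\subsection{A covering argument: proof of Theorem \ref{t:density}}

Fix a realisation for which $\bz$ is thick, with constant $M$. The double
integral in Theorem \ref{t:density} is the energy of a probability measure on
$\RR$, so it is at least $1/\capc(\RR)$ by \eqref{var-c}. For the converse, let
$\nu$ be a probability measure on $\RR$ with $\En(\nu)<\infty$. We must show that
\begin{equation}\label{goal}
\inf_f\iint K(s,t)f(s)f(t)\,ds\,dt\le\En(\nu).
\end{equation}
The measure $\nu$ has no atom. Conditioning it on $\{|x|\ge\varepsilon\}$
multiplies its energy by at most $\nu(|x|\ge\varepsilon)^{-2}$, which tends to
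$1$ as $\varepsilon\to0$. We may therefore assume that $\nu$ is carried by a
compact set $F\subset\RR\setminus\{0\}$.

Let $0<\delta<14^{-2}$. For each $x\in F$, choose a radius $r_x\le\delta$ and an
interval $I_x$ satisfying \eqref{thick}. Finitely many of the open balls with
center $x$ and radius $2r_x$ cover $F$. By Vitali's finite covering lemma, we can
select disjoint ones among them whose threefold enlargements still cover $F$.
Write $x_i,r_i,I_i$ for the selected centers, radii and intervals, and put
$\mu_i:=\mu_{I_i}$. Then $|x_i-x_j|\ge2(r_i+r_j)$ for $i\ne j$, and $F$ can be
partitioned into Borel sets $Q_i\subset\ball(x_i,6r_i)$. The function
\[
f:=\sum_i\frac{\nu(Q_i)}{|I_i|}\,\mathbf 1_{I_i}
\]
is a bounded probability density, and
\begin{equation}\label{sum}
\iint K(s,t)f(s)f(t)\,ds\,dt=\sum_{i,j}\nu(Q_i)\nu(Q_j)\,\En(\mu_i,\mu_j).
\end{equation}

Let $x\in Q_i$ and $y\in Q_j$. We compare $\En(\mu_i,\mu_j)$ with $g(x-y)$, using
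that for all $x'\in\bz(I_i)$ and $y'\in\bz(I_j)$,
\[
|x-y|\le|x'-y'|+7(r_i+r_j).
\]
\begin{itemize}
\item If $i\ne j$, then $|x'-y'|\ge r_i+r_j$. Hence $|x-y|\le8|x'-y'|$, and
$\En(\mu_i,\mu_j)\le8^{d-2}g(x-y)$.
\item If $i=j$, then $|x-y|\le12r_i$. Hence
$\En(\mu_i)\le Mr_i^{2-d}\le CM\,g(x-y)$.
\item In either case, if $|x-y|>\sqrt\delta$, then
$|x'-y'|\ge|x-y|-14\delta\ge(1-14\sqrt\delta)|x-y|$. Hence
$\En(\mu_i,\mu_j)\le(1-14\sqrt\delta)^{2-d}g(x-y)$.
\end{itemize}
Integrating against $\nu(dx)\nu(dy)$ over $Q_i\times Q_j$ and summing, we see
that \eqref{sum} is at most
\[
(1-14\sqrt\delta)^{2-d}\,\En(\nu)
+C(1+M)\iint_{|x-y|\le\sqrt\delta}g(x-y)\,\nu(dx)\nu(dy),
\]
where $C$ depends only on $d$. Since $\En(\nu)<\infty$, the last integral tends
to $0$ as $\delta\to0$. This proves \eqref{goal}, and with it Theorem
\ref{t:density}. \hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem{BDH} T. Bai, J.-F. Delmas and Y. Hu. Branching capacity of a random walk
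in $\Z^5$. arXiv:2404.19447.

\bibitem{BH1} T. Bai and Y. Hu. Capacity of the range of branching random walks
in low dimensions. arXiv:2104.11898.

\bibitem{BH2} T. Bai and Y. Hu. Convergence in law for the capacity of the range
of a critical branching random walk. arXiv:2203.03188.

\bibitem{BW} T. Bai and Y. Wan. Capacity of the range of tree-indexed random
walk. arXiv:2004.06018.

\bibitem{Chang} Y. Chang. Two observations on the capacity of the range of simple
random walks on $\Z^3$ and $\Z^4$. arXiv:1611.08654.

\bibitem{Delmas} J.-F. Delmas. Some properties of the range of super-Brownian
motion. \emph{Probab. Theory Related Fields} 114 (1999).

\bibitem{DJ} L. Devroye and S. Janson. Distances between pairs of vertices and
vertical profile in conditioned Galton--Watson trees. \emph{Random Structures
Algorithms} 38 (2011). Numbering as in arXiv:0812.3326.

\bibitem{Duquesne} T. Duquesne. The packing measure of the range of
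super-Brownian motion. \emph{Ann. Probab.} 37 (2009). arXiv:0810.5673.

\bibitem{JO} N. C. Jain and S. Orey. Some properties of random walk paths.
\emph{J. Math. Anal. Appl.} 43 (1973).

\bibitem{JM} S. Janson and J.-F. Marckert. Convergence of discrete snakes.
\emph{J. Theoret. Probab.} 18 (2005).

\bibitem{Lawler} G. F. Lawler. Cut times for simple random walk. \emph{Electron.
J. Probab.} 1 (1996).

\bibitem{LawlerLimic} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern
Introduction}. Cambridge University Press, 2010.

\bibitem{LeGall} J.-F. Le Gall. \emph{Spatial Branching Processes, Random Snakes
and Partial Differential Equations}. Birkh\"auser, 1999.

\bibitem{LL1} J.-F. Le Gall and S. Lin. The range of tree-indexed random walk in
low dimensions. \emph{Ann. Probab.} 43 (2015).

\bibitem{LL2} J.-F. Le Gall and S. Lin. The range of tree-indexed random walk.
\emph{J. Inst. Math. Jussieu} 15 (2016).

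\bibitem{LW} J.-F. Le Gall and M. Weill. Conditioned Brownian trees. \emph{Ann.
Inst. H. Poincar\'e Probab. Statist.} 42 (2006). arXiv:math/0501066.

\bibitem{Marzouk} C. Marzouk. Scaling limits of discrete snakes with stable
branching. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).

\bibitem{MP} P. M\"orters and Y. Peres. \emph{Brownian Motion}. Cambridge
University Press, 2010.

\bibitem{PPS} R. Pemantle, Y. Peres and J. W. Shapiro. The trace of spatial
Brownian motion is capacity-equivalent to the unit square. \emph{Probab. Theory
Related Fields} 106 (1996).

\bibitem{Spitzer} F. Spitzer. \emph{Principles of Random Walk}, second edition.
Springer, 1976.

\bibitem{Stroock} D. W. Stroock. The Kac approach to potential theory, I.
\emph{J. Math. Mech.} 16 (1967).

\end{thebibliography}

\end{document}
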